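\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\udag}{u^\dagger}
\newcommand{\ty}{\tilde y}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{h_{\mathrm{lin}}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\err}{err}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Converse Convergence Rates Results for Nonlinear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
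\maketitle

\begin{abstract}
For Tikhonov regularization of linear problems in Hilbert spaces, Andreev, Elbau, de~Hoop, Qiu, and Scherzer \cite{And15} proved that convergence rates for exact data, convergence rates for noisy data, the decay of the spectral tail of the solution, and certain variational inequalities are equivalent. They asked for extensions to nonlinear problems and to Banach spaces. We prove their theorem for nonlinear operators. Under the strong tangential cone condition it holds in its full range $0<\nu<2$. Under the ordinary tangential cone condition it holds for $0<\nu<1$, and we show that it fails for every $\nu\in[1,2)$. No smallness condition on the solution is needed, and logarithmic and other general rates are included. For $0<\nu<1$, the method also characterizes the rates in the Bregman distance for convex penalties and a class of nonlinear operators between Banach spaces.
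\end{abstract}

\section{Introduction}
We study the equation
\begin{equation}\label{eq:op}
F(u)=y,
\end{equation}
where $F:D\subset U\to V$ is a possibly nonlinear operator between real Hilbert spaces and $y\in F(D)$. The task is to recover the solution $\udag$ of minimal norm from data $\ty$ with $\norm{\ty-y}\le\delta$. Tikhonov regularization approximates it by the elements of
\begin{equation}\label{eq:tik}
M_\alpha(\ty):=\argmin_{u\in D}\left(\norm{F(u)-\ty}^2+\alpha\norm u^2\right),\qquad\alpha>0.
\end{equation}
An initial guess other than $0$ can be incorporated by a translation.

For a bounded linear operator, the rates of this method are well understood. Building on Neubauer \cite{Neu97}, it was shown in \cite[Theorem 12]{And15} that, for $\nu\in(0,2)$, the rate $\alpha^{\nu/2}$ for exact data and the rate $\delta^{\nu/(1+\nu)}$ for noisy data are equivalent to each other, to a decay condition on the spectral tail of $\udag$, and to variational inequalities. The extensions to nonlinear problems, to Banach spaces, and to other methods were left open there. Later work went in two directions:
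\begin{itemize}
\item General rates and general spectral methods for linear problems in Hilbert spaces were treated by Albani et al.\ \cite{Alb16} and by Hohage and Weidling \cite{HohWei17}; see also the earlier paper \cite{FleHofMat11}.
\item For linear problems in Banach spaces, Flemming \cite{Fle18} proved a converse result in the Bregman distance for one a priori parameter choice, and Miller \cite{Mil21} characterized variational inequalities by rates in the image space. Converse results for nonlinear operators are listed as an open problem in \cite{Fle18}.
\end{itemize}
For nonlinear operators, there are many sufficient conditions for rates \cite{EngKunNeu89,Neu89,SchEngKun93,TauJin03,Hof07}, saturation results (see \cite{Jin24} and its references), and converse results for sparsity-promoting penalties under a two-sided Lipschitz condition, such as \cite{MilHoh21}. We know of no characterization of the solutions for which \eqref{eq:tik} has a given rate.

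Our main result, Theorem~\ref{th:main}, is such a characterization. It shows that, under tangential cone conditions, the equivalences of \cite{And15} hold for nonlinear $F$, with the spectral tail taken with respect to $F'(\udag)$. The rates are assumed only in their weakest form, where the best parameter and the best minimizer may be chosen for each datum. Example~\ref{ex:sharp} shows that the ranges of $\nu$ cannot be enlarged, and Theorem~\ref{th:banach} treats Banach spaces. Table~\ref{tab} gives an overview.

\section{Source Conditions in the Nonlinear Setting}\label{sec:source}
In Sections~\ref{sec:source}--\ref{sec:converse} we work under the following hypothesis.

\begin{assumption}\label{as}
The operator $F$ is weakly sequentially closed, and the minimum-norm solution $\udag$ of \eqref{eq:op} is unique. On an open ball $B\subset D$ with center $\udag$ and radius $\rho$, the operator is Fr\'echet differentiable, and the remainder $Q(w,u):=F(w)-F(u)-F'(u)(w-u)$ satisfies, for some $\eta<1$, the \emph{tangential cone condition}
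\begin{equation}\label{eq:tcc}
\norm{Q(w,u)}\le\eta\norm{F(w)-F(u)}\quad\text{for all}\quad u,w\in B.
\end{equation}
\end{assumption}

For the higher rates we use the \emph{strong tangential cone condition}
\begin{equation}\label{eq:stcc}
\norm{Q(w,u)}\le K\norm{w-u}\,\norm{F(w)-F(u)}\quad\text{for all}\quad u,w\in B,
\end{equation}
which implies \eqref{eq:tcc} on a smaller ball. Both conditions are standard in the theory of iterative regularization \cite{HanNeuSch95,Han97}. A bounded linear operator satisfies Assumption~\ref{as} and \eqref{eq:stcc}. Weak sequential closedness ensures that the sets $M_\alpha(\ty)$ are nonempty \cite{EngKunNeu89}.

We set $L:=F'(\udag)$, denote the spectral measure of $L^*L$ by $E$, and put
\[ \tau(\lambda):=\norm{E_{[0,\lambda]}\udag}. \]
We write $a\lesssim b$ if $a\le Cb$ with a constant that depends only on the problem and on the rates or source conditions assumed. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

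A \emph{rate function of type} $\theta\in(0,1)$ is a continuous, nondecreasing function $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(0+)=0$ such that $\alpha^{-\theta}\varphi(\alpha)$ is nonincreasing. Its \emph{companion} $\psi$ is the nondecreasing function given by
\[ \psi\big(\sqrt\alpha\,\varphi(\alpha)\big)=\varphi(\alpha),\qquad\psi(0)=0. \]
Thus $\alpha^{\nu/2}$ has type $\nu/2$ and companion $\delta^{\nu/(1+\nu)}$. For every $p>0$, the logarithmic rate $(3p+\log(1+1/\alpha))^{-p}$ has type $\frac13$.

\begin{definition}
The problem \eqref{eq:op} is said to satisfy
\begin{itemize}
\item the \emph{spectral tail condition} with rate $\varphi$ if $\tau(\lambda)\lesssim\varphi(\lambda)$ for all $\lambda>0$;
\item the \emph{symmetrized variational inequality} with parameter $\nu$ if, for some $\beta\ge0$,
\[ 2\inner{\udag,k}\le\beta\norm{L^*Lk}^{\nu/2}\norm k^{1-\nu/2}\quad\text{for all}\quad k\in U; \]
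\item the \emph{homogeneous variational inequality} with parameter $\nu$ if, for some $\beta\ge0$,
\[ 2\inner{\udag,\udag-u}\le\beta\norm{F(u)-y}^\nu\norm{u-\udag}^{1-\nu}\quad\text{for all}\quad u\in B; \]
\item the \emph{inhomogeneous variational inequality} with parameter $\mu$ if, for some $\beta\ge0$ and $\gamma\in[0,1)$,
\[ 2\inner{\udag,\udag-u}\le\beta\norm{F(u)-y}^\mu+\gamma\norm{u-\udag}^2\quad\text{for all}\quad u\in D. \]
\end{itemize}
\end{definition}

For linear $F$ and H\"older rates, these are the conditions of \cite{And15}. The last one goes back to \cite{Hof07}. Before comparing them, we collect consequences of Assumption~\ref{as}. From \eqref{eq:tcc} we have
\begin{equation}\label{eq:cone}
(1-\eta)\norm{F(w)-F(u)}\le\norm{F'(u)(w-u)}\le2\norm{F(w)-F(u)}
\end{equation}
for $u,w\in B$. In particular, $\norm{F(u)-y}\asymp\norm{L(u-\udag)}$ on $B$.

\begin{lemma}\label{l:local}
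\begin{enumerate}
\item There is an $\eps_0>0$ such that every $u\in D$ with $\norm{F(u)-y}\le\eps_0$ and $\norm u^2\le\norm{\udag}^2+\eps_0$ lies in $B$.
\item The solution $\udag$ is orthogonal to the null space of $L$, so that $\tau(0+)=\tau(0)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise there are $u_n\in D\setminus B$ with $F(u_n)\to y$ and $\limsup\norm{u_n}\le\norm{\udag}$. A subsequence converges weakly to a solution of norm at most $\norm{\udag}$, hence to $\udag$. The bound on the norms makes the convergence strong, which is a contradiction.

(ii) If $Lk=0$, then $F(\udag+tk)=y$ for small $|t|$ by \eqref{eq:cone}. Since $\udag$ has minimal norm, $\inner{\udag,k}=0$.
\end{proof}

\begin{lemma}\label{l:der}
For $u=\udag+h\in B$ and $k\in U$, we have
\begin{equation}\label{eq:der1}
\norm{F'(u)k}\lesssim\norm{Lk}+\norm k\,\norm{Lh}.
\end{equation}
If \eqref{eq:stcc} holds, then moreover
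\begin{equation}\label{eq:der2}
\norm{(F'(u)-L)k}\lesssim\norm h\,\norm{Lk}+\norm k\,\norm{Lh}.
\end{equation}
\end{lemma}
\begin{proof}
Both inequalities are homogeneous in $k$. For the first, we take $\norm k=\rho/2$ and $w=\udag+k$. Then $F'(u)k=F'(u)(w-u)-F'(u)(\udag-u)$, and \eqref{eq:cone} gives
\[ \norm{F'(u)k}\le2\norm{F(w)-y}+4\norm{F(u)-y}\lesssim\norm{Lk}+\norm{Lh}. \]
For the second, we may assume $h\ne0$ and take $\norm k=\norm h$. With $w=\udag+k\in B$,
\[ (F'(u)-L)k=Q(w,\udag)-Q(w,u)+Q(\udag,u). \]
By \eqref{eq:stcc} and \eqref{eq:cone}, each term has norm $\lesssim\norm h(\norm{Lk}+\norm{Lh})$.
\end{proof}
\begin{remark}
An estimate of the form \eqref{eq:der2} is used as a hypothesis for Newton-type methods in \cite{JinTau09}.
\end{remark}

\begin{lemma}\label{l:relations}
Let $\nu\in(0,2)$. The spectral tail condition with rate $\lambda^{\nu/2}$ is equivalent to the symmetrized variational inequality with parameter $\nu$. If $\nu<1$, it is also equivalent to the homogeneous variational inequality with parameter $\nu$, and it implies the inhomogeneous one with $\mu=\frac{2\nu}{1+\nu}$.
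\end{lemma}
\begin{proof}
By Lemma~\ref{l:local}(ii), $\udag$ is the minimum-norm solution of $Lu=L\udag$. For such an element and any $\kappa>\nu$, \cite[Proposition 11]{And15} states that $\tau(\lambda)\lesssim\lambda^{\nu/2}$ holds if and only if
\[ \inner{\udag,k}\lesssim\norm{(L^*L)^{\kappa/2}k}^{\nu/\kappa}\norm k^{1-\nu/\kappa}\quad\text{for all}\quad k\in U. \]
The choice $\kappa=2$ gives the first claim. The choice $\kappa=1$ gives the second, by homogeneity and \eqref{eq:cone}.

Young's inequality then yields the inhomogeneous inequality on $B$ with $\gamma=\frac12$. Let $u=\udag+h\in D\setminus B$. If $\norm h\ge4\norm{\udag}$, then $-2\inner{\udag,h}\le\frac12\norm h^2$. So let $\norm h<4\norm{\udag}$. If $\norm{F(u)-y}>\eps_0$, it suffices to enlarge $\beta$. Otherwise $\norm u^2>\norm{\udag}^2+\eps_0$ by Lemma~\ref{l:local}(i), and
\[ -2\inner{\udag,h}=\norm{\udag}^2-\norm u^2+\norm h^2\le\Big(1-\frac{\eps_0}{16\norm{\udag}^2}\Big)\norm h^2.\qedhere \]
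\end{proof}

\section{Rates Results without Smallness Conditions}
\begin{definition}\label{de:rates}
For $\alpha>0$ and $\delta\ge0$, let
\[ \err_0(\alpha):=\inf_{u\in M_\alpha(y)}\norm{u-\udag},\qquad
\err(\delta):=\sup_{\norm{\ty-y}\le\delta}\ \inf_{\alpha>0}\ \inf_{u\in M_\alpha(\ty)}\norm{u-\udag}. \]
The problem is said to have
\begin{itemize}
\item the \emph{noise-free rate} $\varphi$ if $\err_0(\alpha)\lesssim\varphi(\alpha)$ for all $\alpha>0$;
\item the \emph{convergence rate} $\psi$ if $\err(\delta)\lesssim\psi(\delta)$ for all $\delta>0$.
\end{itemize}
\end{definition}

If $\norm{\ty-y}\le\delta$ and $u=\udag+h\in M_\alpha(\ty)$, comparison with $\udag$ in \eqref{eq:tik} gives
\begin{equation}\label{eq:min}
\norm{F(u)-\ty}^2+\alpha\norm u^2\le\delta^2+\alpha\norm{\udag}^2,
\end{equation}
or equivalently
\begin{equation}\label{eq:min2}
\frac{\norm{F(u)-\ty}^2}\alpha+\norm h^2\le\frac{\delta^2}\alpha-2\inner{\udag,h}.
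\end{equation}
By \eqref{eq:min}, $\err_0$ and $\err$ are bounded by $2\norm{\udag}$; for the latter, let $\alpha\to\infty$. Since $\tau$ is bounded too, rates and tail conditions need only be checked for small arguments.

We compare the nonlinear problem with its linearization by means of
\[ T_\alpha:=\alpha(\alpha+L^*L)^{-1},\qquad b(\alpha):=\norm{T_\alpha\udag},\qquad s(\alpha):=\norm{T_\alpha^{1/2}\udag}, \]
and the norms $|k|_\alpha:=(\norm k^2+\norm{Lk}^2/\alpha)^{1/2}=\norm{T_\alpha^{-1/2}k}$. Here $b$ is the noise-free error of the linearized problem. We have
\begin{equation}\label{eq:sb}
s(\alpha)=\sup_{|k|_\alpha\le1}\inner{\udag,k},\qquad \tau\le2b\le2s,\qquad s^2\le\norm{\udag}\,b.
\end{equation}
The function $s$ is bounded and nondecreasing, and $s(0+)=0$ by Lemma~\ref{l:local}(ii).

\begin{lemma}\label{l:lin}
Assume \eqref{eq:stcc}. Let $\alpha>0$ and $\ty,z\in V$ be arbitrary, and let $u=\udag+h\in B\cap M_\alpha(\ty)$. Set $r:=\ty-F(u)$ and
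\[ \hl:=-T_\alpha\udag+(\alpha+L^*L)^{-1}L^*z. \]
Then
\begin{equation}\label{eq:lin}
\sqrt\alpha\,|h-\hl|_\alpha\lesssim\norm{\ty-y-z}+\norm h\big(\norm{Lh}+\norm r\big)+\frac{\norm r\,\norm{Lh}}{\sqrt\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
As $u$ is an interior minimizer, $\alpha u=F'(u)^*r$. Since $r=\ty-y-Lh-Q(u,\udag)$, the difference $g:=h-\hl$ solves
\[ (\alpha+L^*L)g=L^*\big(\ty-y-z-Q(u,\udag)\big)+(F'(u)-L)^*r. \]
We take the inner product with $g$, and use \eqref{eq:der2} and $\norm{Q(u,\udag)}\lesssim\norm h\norm{Lh}$:
\[ \alpha|g|_\alpha^2\lesssim\big(\norm{\ty-y-z}+\norm h\norm{Lh}+\norm h\norm r\big)\norm{Lg}+\norm r\,\norm{Lh}\,\norm g. \]
The claim follows from $\norm{Lg}\le\sqrt\alpha|g|_\alpha$ and $\norm g\le|g|_\alpha$.
\end{proof}

\begin{lemma}\label{l:upper}
There is an $\alpha_0\in(0,1]$ with the following property. If $\alpha\le\alpha_0$, $\delta^2/\alpha\le\alpha_0$, and $\norm{\ty-y}\le\delta$, then every $u=\udag+h\in M_\alpha(\ty)$ lies in $B$ and satisfies
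\begin{equation}\label{eq:up1}
|h|_\alpha+\frac{\norm{F(u)-\ty}}{\sqrt\alpha}\lesssim s(\alpha)+\frac\delta{\sqrt\alpha}.
\end{equation}
If \eqref{eq:stcc} holds, then also
\begin{equation}\label{eq:up2}
\norm h\lesssim b(\alpha)+\frac\delta{\sqrt\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
For small $\alpha_0$, \eqref{eq:min} and Lemma~\ref{l:local}(i) give $u\in B$. By \eqref{eq:cone}, $\norm{Lh}^2\le8\norm{F(u)-\ty}^2+8\delta^2$. Hence \eqref{eq:min2} and \eqref{eq:sb} yield
\[ |h|_\alpha^2\le16\,\delta^2/\alpha+16\,s(\alpha)|h|_\alpha. \]
This bounds $|h|_\alpha$. Together with $\norm{F(u)-\ty}\lesssim\delta+\norm{Lh}$, it proves \eqref{eq:up1}.

Under \eqref{eq:stcc}, we insert \eqref{eq:up1} into \eqref{eq:lin} with $z=\ty-y$ and find
\begin{equation}\label{eq:quad}
\norm{h-\hl}\lesssim s(\alpha)^2+\delta^2/\alpha.
\end{equation}
Now \eqref{eq:up2} follows from $\norm{\hl}\le b(\alpha)+\delta/\sqrt\alpha$, $s^2\le\norm{\udag}b$, and $\delta^2/\alpha\le1$.
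\end{proof}
\begin{remark}
Comparisons with the linearized problem are a familiar tool; see \cite{SchEngKun93,TauJin03}, where a factorization of $F'$ and smallness conditions are assumed. No smallness is needed here because the right-hand side of \eqref{eq:quad} is quadratic in that of \eqref{eq:up1}.
\end{remark}

\begin{proposition}\label{p:direct}
Let $\varphi$ be a rate function of type $\theta$ with companion $\psi$. Suppose that $\theta<\frac12$ or that \eqref{eq:stcc} holds. Then the spectral tail condition with rate $\varphi$ implies the noise-free rate $\varphi$ and the convergence rate $\psi$. For small $\alpha$ and $\delta$, these rates are attained by all minimizers, the second one with the a priori choice $\sqrt\alpha\,\varphi(\alpha)=\delta$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:dyadic} in the Appendix, $b\lesssim\varphi$, and $s\lesssim\varphi$ if $\theta<\frac12$. In both cases Lemma~\ref{l:upper} gives $\norm{u-\udag}\lesssim\varphi(\alpha)+\delta/\sqrt\alpha$. For the stated choice of $\alpha$, both terms equal $\psi(\delta)$, and both $\alpha$ and $\delta^2/\alpha$ tend to zero with $\delta$.
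\end{proof}

\section{On Converse Results for Nonlinear Operators}\label{sec:converse}
The main difficulty is to find data for which \emph{no} parameter gives a small error, since for very small or very large parameters Lemma~\ref{l:upper} does not apply. Under \eqref{eq:tcc} alone, we use as data the image of a noise-free regularized solution. All minimizers in $B$ for these data inherit a source representation from it.

\begin{proposition}\label{p:low}
Let $\varphi$ be a rate function of type $\theta<\frac12$ with companion $\psi$. Each of the noise-free rate $\varphi$ and the convergence rate $\psi$ implies the spectral tail condition with rate $\varphi$.
\end{proposition}
\begin{proof}
Let $\alpha\le\alpha_0$ and $\eps\in(0,1)$, and abbreviate $s=s(\alpha)$. We claim that, for some constant $C$,
\begin{equation}\label{eq:rec}
s(\eps\alpha)\lesssim\min\big\{\err_0(\alpha),\ \err(C\sqrt\alpha\,s)\big\}+(\sqrt\eps+s)\,s,
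\end{equation}
where no constant depends on $\alpha$ or $\eps$.

Suppose first that $u=\udag+h\in B$ has the form $u=F'(u)^*p$. Then $\inner{\udag,k}=-\inner{h,k}+\inner{p,F'(u)k}$. Taking the supremum over $|k|_{\eps\alpha}\le1$ and using \eqref{eq:der1}, we obtain
\begin{equation}\label{eq:key}
s(\eps\alpha)\lesssim\norm h+\norm p\big(\sqrt{\eps\alpha}+\norm{Lh}\big).
\end{equation}

Let $w\in M_\alpha(y)$ and $q:=(y-F(w))/\alpha$. By Lemma~\ref{l:upper}, we have $w\in B$, hence $w=F'(w)^*q$, and
\[ \norm q\lesssim s/\sqrt\alpha,\qquad\norm{L(w-\udag)}\lesssim\sqrt\alpha\,s,\qquad\norm{F(w)-y}\le C\sqrt\alpha\,s. \]
So \eqref{eq:key} gives $s(\eps\alpha)\lesssim\norm{w-\udag}+(\sqrt\eps+s)s$. This is the part of \eqref{eq:rec} that involves $\err_0$.

For the other part, we take $\ty:=F(w)$, an arbitrary $\alpha'>0$, and $u=\udag+h\in M_{\alpha'}(\ty)$. If $u\notin B$, then $s(\eps\alpha)\le\norm{\udag}\le\norm{\udag}\norm h/\rho$. If $u\in B$, then $u=F'(u)^*p$ with $p=r/\alpha'$ and $r=\ty-F(u)$. Comparison with $w$ in \eqref{eq:tik} shows that
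\[ \norm p\,\norm r\le\norm w^2-\norm u^2. \]
We bound the right-hand side in two ways. By \eqref{eq:cone},
\[ \norm w^2-\norm u^2\le2\inner{w,w-u}=2\inner{q,F'(w)(w-u)}\le4\norm q\,\norm r, \]
so that $\norm p\le4\norm q\lesssim s/\sqrt\alpha$. Since $\norm w\le\norm{\udag}$, we also have $\norm p\norm r\le2\norm{\udag}\norm h$. Consequently,
\[ \norm p\,\norm{Lh}\le2\norm p\big(\norm r+\norm{\ty-y}\big)\lesssim\norm h+s^2. \]
With \eqref{eq:key}, we arrive in both cases at $s(\eps\alpha)\lesssim\norm h+(\sqrt\eps+s)s$. The infimum over $\alpha'$ and $u$ completes the proof of \eqref{eq:rec}.

For each $\eps$, we have $s(\alpha)\le\sqrt\eps$ once $\alpha$ is small enough. Under either rate, \eqref{eq:rec} therefore gives the hypothesis of Lemma~\ref{l:rec} for the function $s$. Hence $\tau\le2s\lesssim\varphi$.
\end{proof}

This argument cannot reach higher rates, because $s(\alpha)$ decays at most like $\sqrt\alpha$ unless $\udag=0$. Under \eqref{eq:stcc}, we bound the errors from below directly. As in the linear theory \cite{Neu97,HohWei17}, the perturbation is spectrally localized and aligned with the bias. Here we perturb the solution rather than the data, so that the data remain attainable.

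\begin{proposition}\label{p:high}
Assume \eqref{eq:stcc}. Then
\begin{enumerate}
\item $\norm{u-\udag}\asymp b(\alpha)$ for all $\alpha\le\alpha_0$ and $u\in M_\alpha(y)$;
\item there are $c,C>0$ such that $\err\big(C\sqrt\lambda\,\tau(\lambda)\big)\ge c\,\tau(\lambda)$ for all small $\lambda>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The upper bound is \eqref{eq:up2}. For the lower bound, we apply Lemma~\ref{l:lin} with $\ty=y$ and $z=0$. Since $\norm{Lh}\le2\norm r$, it gives, together with \eqref{eq:min2},
\[ \norm{h+T_\alpha\udag}\lesssim\norm h^2+\norm r^2/\alpha\le2\norm{\udag}\norm h. \]
Thus $b(\alpha)\lesssim\norm h$.

(ii) Let $c\in(0,1)$ be a constant to be fixed at the end; no implied constant below depends on it. Let $\lambda$ be so small that $\tau:=\tau(\lambda)<\min\{c,\rho\}$. We may assume $\tau>0$. The function $\tau(\cdot)$ is right-continuous and $\err$ is nondecreasing, so we may replace $\lambda$ by the smallest argument at which $\tau(\cdot)$ takes the value $\tau$. Then $\lambda>0$, and $P:=E_{(\lambda/2,\lambda]}$ satisfies $P\udag\ne0$. We set
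\[ t:=\tau/\norm{P\udag},\qquad k:=-tP\udag,\qquad w:=\udag+k\in B,\qquad\ty:=F(w). \]
Since $\norm k=\tau$ and $\norm{Lk}\le\sqrt\lambda\,\tau$, we have
\[ \norm{\ty-y}\le C\sqrt\lambda\,\tau,\qquad\norm{\ty-y-Lk}\lesssim\sqrt\lambda\,\tau^2. \]

Suppose that, for some $\alpha>0$, there is a $u=\udag+h\in M_\alpha(\ty)$ with $\norm h\le c\tau$. Then $u\in B$. Let $r:=\ty-F(u)$ and $m:=\max\{\alpha,\lambda\}$. Comparing with $w$ in \eqref{eq:tik} and using $\inner{\udag,k}\le0$, we find
\[ \norm r^2/\alpha\le\norm w^2-\norm u^2\le\tau^2+2\norm{\udag}\norm h\lesssim c\tau. \]
As $\tau\le\sqrt{c\tau}$, it follows that
\[ \norm h\le\sqrt{c\tau},\qquad\norm r\lesssim\sqrt{\alpha c\tau},\qquad\norm{Lh}\lesssim\norm r+\norm{\ty-y}\lesssim\sqrt{mc\tau}. \]
Lemma~\ref{l:lin} with $z=Lk$ now shows that $g:=h-\hl$ satisfies
\[ \sqrt\alpha\,|g|_\alpha\lesssim\sqrt m\,c\tau,\qquad\text{where}\qquad\hl=-\big(T_\alpha+t(I-T_\alpha)P\big)\udag. \]
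Both $T_\alpha$ and $t(I-T_\alpha)P$ are nonnegative functions of $L^*L$. We distinguish two cases.
\begin{itemize}
\item If $\alpha\ge\lambda$, then $\norm{\hl}\ge\norm{T_\alpha\udag}\ge\tau/2$, while $\norm g\le|g|_\alpha\lesssim c\tau$.
\item If $\alpha<\lambda$, then $I-T_\alpha\ge\frac13$ on the range of $P$. Hence $\norm{P\hl}\ge\tau/3$, while $\norm{Pg}\le\sqrt{2/\lambda}\,\norm{Lg}\le\sqrt{2\alpha/\lambda}\,|g|_\alpha\lesssim c\tau$.
\end{itemize}
In both cases $\tau/3\le\norm h+C'c\tau\le(1+C')c\tau$, with $C'$ independent of $c$. For $c<1/(3+3C')$ this is impossible. So for the data $\ty$, every minimizer for every parameter has an error larger than $c\tau$.
\end{proof}

\begin{remark}
If \eqref{eq:stcc} holds and $\udag\notin\mathcal R(L^*L)$, then even $\norm{u_\alpha-\udag}/b(\alpha)\to1$ as $\alpha\to0$, for any $u_\alpha\in M_\alpha(y)$. Indeed, $b(\alpha)/\alpha\to\infty$ in this case. Splitting $\inner{T_\alpha\udag,\udag}$ at an arbitrary spectral level $\Lambda>0$ gives $s(\alpha)^2\le\tau(\Lambda)b(\alpha)+\alpha\norm{\udag}^2/\Lambda$. Thus $s^2=o(b)$, and the claim follows from \eqref{eq:quad}.
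\end{remark}

We can now combine these results.

\begin{theorem}\label{th:main}
Let Assumption~\ref{as} hold, and let $\varphi$ be a rate function of type $\theta\in(0,1)$ with companion $\psi$. If $\theta\ge\frac12$, assume in addition \eqref{eq:stcc}. Then the following properties of the problem \eqref{eq:op} are equivalent:
\begin{enumerate}
\item the noise-free rate $\varphi$;
\item the convergence rate $\psi$;
\item the spectral tail condition with rate $\varphi$.
\end{enumerate}
For $\varphi(\alpha)=\alpha^{\nu/2}$ and $\psi(\delta)=\delta^{\nu/(1+\nu)}$, where $\nu=2\theta\in(0,2)$, the list extends by
\begin{enumerate}\setcounter{enumi}{3}
\item the symmetrized variational inequality with parameter $\nu$,
\end{enumerate}
and, if $\nu<1$, by
\begin{enumerate}\setcounter{enumi}{4}
\item the homogeneous variational inequality with parameter $\nu$;
\item the inhomogeneous variational inequality with parameter $\mu=\frac{2\nu}{1+\nu}$.
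\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{p:direct}, (iii) implies (i) and (ii). For $\theta<\frac12$, the converses are Proposition~\ref{p:low}. Under \eqref{eq:stcc}, (i) implies (iii) by Proposition~\ref{p:high}(i) and $\tau\le2b$. If (ii) holds, Proposition~\ref{p:high}(ii) and Lemma~\ref{l:psi} give, for small $\lambda$,
\[ \tau(\lambda)\lesssim\psi\big(C\sqrt\lambda\,\tau(\lambda)\big)\lesssim\varphi(\lambda)+\varphi(\lambda)^{1/3}\tau(\lambda)^{2/3}, \]
and (iii) follows by Young's inequality.

By Lemma~\ref{l:relations}, (iv) and (v) are equivalent to (iii), and (iii) implies (vi). Finally, (vi) and \eqref{eq:min2} give, for $u\in M_\alpha(y)$,
\[ (1-\gamma)\norm{u-\udag}^2\le\sup_{t\ge0}\big(\beta t^\mu-t^2/\alpha\big)\lesssim\alpha^{\mu/(2-\mu)}=\alpha^\nu, \]
which is (i).
\end{proof}

For linear $F$ and H\"older rates, this is \cite[Theorem 12]{And15}. The endpoint $\nu=2$ has to be excluded already in that case, since $b(\alpha)\lesssim\alpha$ is equivalent to $\udag\in\mathcal R(L^*L)$, which is stronger than $\tau(\lambda)\lesssim\lambda$. The next example shows that \eqref{eq:stcc} cannot be dropped for any $\nu\in[1,2)$, however small $\eta$ is.

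\begin{example}\label{ex:sharp}
Let $\nu\in[1,2)$ and $\eta\in(0,1)$. There is a problem with a continuously differentiable operator $F:\ell^2\to\ell^2$ that satisfies Assumption~\ref{as}, with \eqref{eq:tcc} on the whole space, and the spectral tail condition with rate $\lambda^{\nu/2}$, but does not have the noise-free rate $\alpha^{\nu/2}$.
\end{example}
\begin{proof}
Let $(e_j)_{j\ge0}$ be the standard basis, $\lambda_j:=16^{-j}$, and $d_j:=\lambda_j^{(\nu-1)/2}$. Define $Le_j:=\sqrt{\lambda_j}\,e_j$ and $\udag:=\sum_j\sqrt{\lambda_j}\,d_je_j$, so that $\tau(\lambda)\lesssim\lambda^{\nu/2}$. For $n\ge1$ and a small $\eps>0$, let
\[ m_n:=\Big(\sum_{j<n}d_j^2\Big)^{1/2},\quad f_n:=\frac1{m_n}\sum_{j<n}d_je_j,\quad t_n:=\lambda_nm_n,\quad\eps_n:=\eps n^{-1/4}. \]
Then $d_n=o(\eps_nm_n)$: for $\nu=1$ we have $d_n=1$ and $m_n=\sqrt n$, and for $\nu>1$ the $d_n$ decay geometrically. With a smooth function $\chi$ that is supported in $(\frac12,2)$ and equals $1$ near $1$, we set
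\[ \Phi(v):=v+\sum_{n\ge1}\eps_n\,\chi\big(\norm v/t_n\big)\inner{v,e_n}f_n,\qquad F(u):=\Phi\big(L(u-\udag)\big),\qquad y:=0. \]

Since $t_{n+1}<t_n/4$, the shells $t_n/2<\norm v<2t_n$ are disjoint. On the $n$-th shell, $\norm{\Phi'(v)-I}\le C\eps_n$ with $C$ depending only on $\chi$. Hence $\Phi$ is continuously differentiable, $\Phi'(0)=I$, and $\norm{\Phi'-I}\le C\eps$ everywhere. It follows that $F'(\udag)=L$, and that for small $\eps$ the operator $F$ is injective and satisfies \eqref{eq:tcc} with the constant $2C\eps/(1-C\eps)\le\eta$. It is weakly sequentially closed because $L$ is compact.

Suppose that there are $u_n=\udag+h_n\in M_{\lambda_n}(0)$ with $\norm{h_n}\lesssim\lambda_n^{\nu/2}=\sqrt{\lambda_n}\,d_n$, and let $v_n:=Lh_n$. The optimality condition reads
\[ u_n=Lp_n,\qquad\lambda_np_n=-\Phi'(v_n)^*\Phi(v_n). \]
In particular, $\inner{p_n,e_j}=d_j+\inner{h_n,e_j}/\sqrt{\lambda_j}$. With the orthogonal projection $\Pi_n$ onto the span of $e_0,\dots,e_{n-1}$, we obtain
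\begin{equation}\label{eq:ex}
\Pi_np_n=m_nf_n+O(d_n),\quad\inner{p_n,e_n}=O(d_n),\quad(I-\Pi_n)v_n=O(\lambda_nd_n).
\end{equation}
Since $v_n\to0$, we also have $\lambda_np_n=-v_n+o(\norm{v_n})$. Together with \eqref{eq:ex} and $\lambda_nd_n=o(t_n)$, this gives $v_n=-t_nf_n+o(t_n)$.

So for large $n$, the map $\Phi$ agrees near $v_n$ with the linear map $A_nv:=v+\eps_n\inner{v,e_n}f_n$. Therefore
\begin{align*}
\lambda_n\inner{p_n,e_n}=-\inner{A_nv_n,A_ne_n}&=-(1+\eps_n^2)\inner{v_n,e_n}-\eps_n\inner{v_n,f_n}\\
&=O(\lambda_nd_n)+\lambda_n\eps_nm_n(1+o(1)).
\end{align*}
By \eqref{eq:ex}, $\eps_nm_n=O(d_n)$, which is a contradiction.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Setting & Equivalence holds for & Equivalence fails for\\
\hline
linear operator & $0<\nu<2$ \cite{And15} & $\nu=2$\\
strong tangential cone condition & $0<\nu<2$ (Theorem~\ref{th:main}) & $\nu=2$\\
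tangential cone condition & $0<\nu<1$ (Theorem~\ref{th:main}) & $1\le\nu<2$ (Example~\ref{ex:sharp})\\
\hline
\end{tabular}
\caption{Equivalence of source conditions and H\"older rates in Hilbert spaces.}\label{tab}
\end{table}

\section{Converse Results in Banach Spaces}
The idea behind Proposition~\ref{p:low} does not depend on spectral theory. In this section we replace Assumption~\ref{as} by the following setting. The spaces $U$ and $V$ are real Banach spaces, and $R:U\to(-\infty,\infty]$ is convex and bounded from below, with effective domain $D\ni\udag$. The operator $F$ is Fr\'echet differentiable on an open set containing $D$, we have $y=F(\udag)$, and
\begin{equation}\label{eq:ban}
\norm{F'(u)(w-w')}\le K\norm{F(w)-F(w')}\quad\text{for all}\quad u,w,w'\in D.
\end{equation}
This holds for every bounded linear operator. It also holds if \eqref{eq:tcc} is valid on $D$ and the seminorms $\norm{F'(u)\,\cdot}$, $u\in D$, are uniformly equivalent. We assume that $\norm{F(\cdot)-\ty}^2+\alpha R$ has a minimizer in $D$ for all $\alpha>0$ and $\ty\in V$.

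A \emph{regularized pair} $(u,p)$ for $(\alpha,\ty)$ consists of such a minimizer $u$ and a $p\in V^*$ with
\[ F'(u)^*p\in\partial R(u),\qquad\norm p\le2\norm{F(u)-\ty}/\alpha. \]
Every minimizer belongs to a pair. Indeed, comparing $u$ with $u+t(w-u)$ for $w\in D$ and letting $t\searrow0$ shows that $u$ minimizes the convex functional
\[ w\mapsto R(w)+\tfrac2\alpha\norm{F(u)-\ty}\,\norm{F'(u)(w-u)}. \]
The second term is continuous, so the sum and chain rules for subdifferentials provide $p$. Following Kindermann \cite{Kin16}, we measure the error by the Bregman distance
\[ \Delta(u,p):=R(\udag)-R(u)-\inner{p,F'(u)(\udag-u)}. \]
Rates are understood as in Definition~\ref{de:rates}, with pairs in place of minimizers and $\Delta(u,p)^{1/2}$ in place of $\norm{u-\udag}$. For the squared norm of a Hilbert space, these two errors coincide.

\begin{theorem}\label{th:banach}
In this setting, let $\varphi$ be a rate function of type $\theta<\frac12$ with companion $\psi$. The following are equivalent:
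\begin{enumerate}
\item the noise-free rate $\varphi$;
\item the convergence rate $\psi$;
\item $\sigma(\alpha):=\sup_{w\in D}\big(R(\udag)-R(w)-\norm{F(w)-y}^2/\alpha\big)\lesssim\varphi(\alpha)^2$ for all $\alpha>0$.
\end{enumerate}
For $\varphi(\alpha)=\alpha^{\nu/2}$ with $\nu\in(0,1)$, they are equivalent to the variational inequality
\[ R(\udag)-R(w)\lesssim\norm{F(w)-y}^{2\nu/(1+\nu)}\quad\text{for all}\quad w\in D. \]
\end{theorem}
\begin{proof}
The function $f(\alpha):=\sigma(4\alpha)^{1/2}$ is bounded and nondecreasing, and (iii) is equivalent to $f\lesssim\varphi$. Let $(u,p)$ be a pair for $(\alpha,\ty)$ with $\norm{\ty-y}\le\delta$, and let $r:=\ty-F(u)$. Minimality and the definition of $\sigma$ give
\[ \frac{\norm r^2-\delta^2}\alpha\le R(\udag)-R(u)\le f(\alpha)^2+\frac{\norm r^2+\delta^2}{2\alpha}, \]
so that
\begin{equation}\label{eq:res}
\norm r^2\le2\alpha f(\alpha)^2+3\delta^2.
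\end{equation}
By \eqref{eq:ban}, $|\inner{p,F'(u)(\udag-u)}|\le2K\norm r(\norm r+\delta)/\alpha$. Hence $\Delta(u,p)\lesssim f(\alpha)^2+\delta^2/\alpha$, and (iii) implies (i) and (ii).

Conversely, for any pair $(u,p)$ and any $w\in D$, the subgradient inequality and \eqref{eq:ban} give
\[ R(\udag)-R(w)\le\Delta(u,p)+\inner{p,F'(u)(\udag-w)}\le\Delta(u,p)+K\norm p\,\norm{F(w)-y}. \]
Therefore, for all $\alpha>0$ and $\eps\in(0,1)$,
\begin{equation}\label{eq:key2}
f(\eps\alpha)^2\le\Delta(u,p)+\eps\alpha K^2\norm p^2.
\end{equation}
Let $(w,q)$ be a pair for $(\alpha,y)$. By \eqref{eq:res}, $\norm{F(w)-y}\le\sqrt{2\alpha}f(\alpha)$ and $\norm q^2\le8f(\alpha)^2/\alpha$. If $(u,p)$ is a pair for the data $F(w)$ and any parameter $\alpha'$, then $r:=F(w)-F(u)$ satisfies
\[ \norm r^2/\alpha'\le R(w)-R(u)\le\inner{q,F'(w)(w-u)}\le K\norm q\,\norm r, \]
so that $\norm p\le2K\norm q$. Applying \eqref{eq:key2} to $(w,q)$ and to $(u,p)$ and taking infima, we get
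\[ f(\eps\alpha)\lesssim\min\big\{\err_0(\alpha),\ \err\big(\sqrt{2\alpha}f(\alpha)\big)\big\}+\sqrt\eps\,f(\alpha). \]
By Lemma~\ref{l:rec}, each of (i) and (ii) implies (iii). The last claim follows from $\inf_{\alpha>0}(t^2/\alpha+C\alpha^\nu)\asymp t^{2\nu/(1+\nu)}$ for $t\ge0$.
\end{proof}

\begin{remark}
For linear operators, the sufficiency of (iii) is due to \cite{Kin16,HofKinMat19}, and \eqref{eq:key2} is a form of the lower bound in \cite{Fle18}. The converse in \cite{Fle18} concerns a parameter choice built from the distance function of $\udag$, and does not exclude a better rate for other choices. Theorem~\ref{th:banach} does exclude this, and it applies to nonlinear operators.
\end{remark}

\section*{Conclusion}
Under tangential cone conditions, the rates of nonlinear Tikhonov regularization are determined by the spectral tail of the solution with respect to the linearized operator. For $\nu<1$, variational source conditions are thus necessary as well as sufficient, and this remains true for convex penalties in Banach spaces under \eqref{eq:ban}. These results answer the nonlinear part of the question in \cite{And15} for the two classical cone conditions, and the Banach space part for $\nu<1$. We have not treated higher rates in Banach spaces, conditions between \eqref{eq:tcc} and \eqref{eq:stcc}, or iterative methods.

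\section*{Appendix}
In the following, $\varphi$ is a rate function of type $\theta$ with companion $\psi$. The first lemma is standard, compare \cite{Neu97,Alb16}.

\begin{lemma}\label{l:dyadic}
Let $j\in\{1,2\}$ and $\theta<j/2$. If $\tau\lesssim\varphi$, then $\norm{T_\alpha^{j/2}\udag}\lesssim\varphi(\alpha)$.
\end{lemma}
\begin{proof}
Splitting the spectrum at the points $2^n\alpha$, we find
\[ \norm{T_\alpha^{j/2}\udag}^2\le\tau(\alpha)^2+\sum_{n\ge0}2^{-nj}\tau(2^{n+1}\alpha)^2\lesssim\varphi(\alpha)^2\sum_{n\ge0}2^{n(2\theta-j)}.\qedhere \]
\end{proof}

\begin{lemma}\label{l:psi}
For $\alpha>0$ and $t\ge0$, we have $\psi(\sqrt\alpha\,t)\le\varphi(\alpha)+\varphi(\alpha)^{1/3}t^{2/3}$.
\end{lemma}
\begin{proof}
For $t>0$, choose $\alpha'$ with $\sqrt{\alpha'}\varphi(\alpha')=\sqrt\alpha\,t$, so that the left-hand side is $\varphi(\alpha')$. The case $\alpha'\le\alpha$ is clear. Otherwise $x:=\varphi(\alpha')/\varphi(\alpha)\le\alpha'/\alpha$, and thus $t/\varphi(\alpha)=x\sqrt{\alpha'/\alpha}\ge x^{3/2}$.
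\end{proof}

\begin{lemma}\label{l:rec}
Let $\theta<\frac12$, and let $f:(0,\infty)\to[0,\infty)$ be bounded and nondecreasing. Suppose that there is a $C>0$ such that, for each $\eps\in(0,1)$, there is an $\alpha_\eps>0$ with
\[ f(\eps\alpha)\le C\Big(\sqrt\eps\,f(\alpha)+\varphi(\alpha)+\psi\big(C\sqrt\alpha f(\alpha)\big)\Big)\quad\text{for all}\quad\alpha\le\alpha_\eps. \]
Then $f/\varphi$ is bounded.
\end{lemma}
\begin{proof}
Fix $\eps$ with $(C+1)\sqrt\eps\le\eps^\theta/2$. By Lemma~\ref{l:psi} and Young's inequality, there is a $C_\eps$ with $f(\eps\alpha)\le(C+1)\sqrt\eps f(\alpha)+C_\eps\varphi(\alpha)$ for $\alpha\le\alpha_\eps$. Since $\varphi(\eps\alpha)\ge\eps^\theta\varphi(\alpha)$, the quotient $g:=f/\varphi$ satisfies
\[ g(\eps\alpha)\le\tfrac12g(\alpha)+\eps^{-\theta}C_\eps\quad\text{for all}\quad\alpha\le\alpha_\eps. \]
Hence the sequence $g(\eps^n\alpha_\eps)$ is bounded. On $[\eps^{n+1}\alpha_\eps,\eps^n\alpha_\eps]$ we have $g\le\eps^{-\theta}g(\eps^n\alpha_\eps)$, and on $[\alpha_\eps,\infty)$ we have $g\le\sup f/\varphi(\alpha_\eps)$.
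\end{proof}

\end{document}
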